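\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{quest}[thm]{Question}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\newcommand{\cube}{\mathcal P([n])}
\newcommand{\oc}{\omega_{crit}}
\newcommand{\Opt}{\operatorname{Opt}}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\bx}{\mathbf x}

\title[Sharp asymptotics for multicolour chain avoidance]{Sharp asymptotics for multicolour chain avoidance in the boolean lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For any finite collection of coloured chains that includes a monochromatic chain of each colour, we determine up to a factor $1+o(1)$ the number of coloured subsets of the boolean lattice avoiding the collection, and we describe their typical structure. A special case is an explicit asymptotic formula for the number of $r$-Sperner families.
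\end{abstract}

\maketitle

\section{Introduction}

Container and entropy arguments usually give the leading term in the logarithm of the number of objects avoiding a forbidden configuration. To find the number itself, one must also control the rare local departures from an extremal structure. The model case is Dedekind's problem of counting antichains in $\cube$. With $N=\binom n{\lfloor n/2\rfloor}$, Kleitman \cite{Kle} showed that there are $2^{(1+o(1))N}$ antichains, and Kleitman and Markowsky \cite{KM} reduced the $o(1)$ to $O(\log n/n)$. Korshunov \cite{Kor} found the number up to a factor $1+o(1)$, and Sapozhenko \cite{Sap} gave a simpler proof. Jenssen, Malekshahian and Park \cite{JMP} refined these results using the cluster expansion, and Jenssen, Park and Sarantis \cite{JPS} recently treated antichains in $\{0,1,2\}^n$.

Spink and Tiba \cite{ST}, building on the container results of \cite{BTW,CM}, studied a coloured generalisation. Let $\mathcal G$ be a finite set of words of length at least two in the colours $1,\dots,m$. A \emph{colouring} is a map $f:\cube\to\{0,1,\dots,m\}$, where $0$ means uncoloured. It is \emph{valid} if no chain $x_1\subsetneq\dots\subsetneq x_\ell$ has $f(x_1)\cdots f(x_\ell)\in\mathcal G$. Let $\Lambda=\Lambda(\mathcal G,n)$ be the set of valid colourings. We assume throughout that $\mathcal G$ is \emph{sparse}, meaning that it contains a monochromatic word of each colour; for the remaining case see \cite{FOSU}. The main theorem of \cite{ST} gives $\log|\Lambda|$ up to a factor $1+o(1)$, which leaves two questions.

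\begin{quest}
What is $|\Lambda|$ itself, up to a factor $1+o(1)$?
\end{quest}

\begin{quest}
What does a typical member of $\Lambda$ look like?
\end{quest}

We answer both for every sparse $\mathcal G$, with arbitrary fixed weights on the colours. We know of no earlier answer beyond the case of antichains, even for a single colour and a forbidden chain of length three.

\subsection{Definitions and main results}

Fix weights $\beta_1,\dots,\beta_m>0$ and set $\beta_0=1$. Put $\mu(f)=\prod_x\beta_{f(x)}$, and extend $\mu$ additively to sets of colourings. If all weights are $1$ then $\mu(\Lambda)=|\Lambda|$. If each vertex independently receives colour $i\ge1$ with probability $\beta_i$, then $\mu(\Lambda)$ is the expected number of validly coloured subsets. Write $L_j$ for the layer of $j$-element sets and $h=\lfloor n/2\rfloor$.

\begin{defn}
A \emph{template} $T$ assigns a set $T(x)\subseteq[m]$ to each $x\in\cube$. It \emph{contains} $f$ if $f(x)\in T(x)\cup\{0\}$ for all $x$, and it is \emph{valid} if every colouring it contains is valid. Put
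\[
w(A)=\log\Big(1+\sum_{i\in A}\beta_i\Big),\qquad \omega(T)=\sum_xw(T(x)),\qquad W=\max_{T\text{ valid}}\omega(T).
\]
Let $\oc$ be the largest value of $\omega(T)$ over valid templates supported on a chain; it does not depend on $n$ once $n$ is large. A template is \emph{layered} if it takes a constant value $T_j$ on each $L_j$. Let $\mathcal T$ be the set of valid layered templates of weight $W$.
\end{defn}

The colourings contained in $T$ have total weight $e^{\omega(T)}$, so $\mu(\Lambda)\ge e^W$. The result we improve is the following.

\begin{thm}[{\cite[Theorem 2.2]{ST}}]
We have $\log\mu(\Lambda)=(1+o(1))\,\oc N$.
\end{thm}

Our first theorem says that the lower bound $e^W$ is correct up to an exponentially small relative error in the exponent.

\begin{thm}\label{thm:log}
There is $c=c(\mathcal G,\beta)>0$ such that
\[
\log\mu(\Lambda)=W+O(e^{-cn}N).
\]
\end{thm}

By Proposition~\ref{prop:ext} below, $W$ is an explicit combination of boundedly many binomial coefficients.

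\begin{exmp}
Take four colours of weight $1$, and forbid all words of length two except $31$, $41$ and $42$. In this example from \cite{ST}, the earlier theorem gives $|\Lambda|=6^{(1+o(1))N}$. The best templates put $\{3,4\},\{1\}$ or $\{4\},\{1,2\}$ on two adjacent central layers, so Theorem~\ref{thm:log} gives
\[
|\Lambda|=\begin{cases}6^N\exp(O(e^{-cn}N))&n\text{ odd},\\ 6^N\,2^{-2N/(n+2)}\exp(O(e^{-cn}N))&n\text{ even}.\end{cases}
\]
\end{exmp}

The remaining error comes from small groups of vertices that disobey the template.

\begin{defn}
Let $\tau\in\mathcal T$. A vertex $x$ is a \emph{defect} of $f$ with respect to $\tau$ if $f(x)\notin\tau(x)\cup\{0\}$. Let $Z_\tau(Y)$ be the weight of the valid colourings all of whose defects lie in $Y$, and put
\[
\kappa_\tau(Y)=\sum_{Y'\subseteq Y}(-1)^{|Y\setminus Y'|}\log Z_\tau(Y').
\]
\end{defn}

In Section~\ref{sec:ext} we fix a constant $K_1=K_1(\mathcal G,\beta)$. Let $M$ be the union of the layers $L_j$ with $|j-h|\le K_1$. Two vertices are \emph{linked} if some vertex of $M$ is comparable with both, where a vertex counts as comparable with itself. The \emph{components} of a set of vertices are taken with respect to this relation.

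\begin{thm}\label{thm:main}
For every $\gamma>0$ and every sufficiently large fixed $k$,
\[
\mu(\Lambda)=\big(1+O(e^{-\gamma n})\big)\,e^W\sum_{\tau\in\mathcal T}\exp\Bigg(\sum_{\substack{Y\subseteq M\\1\le|Y|\le k}}\kappa_\tau(Y)\Bigg).
\]
Moreover, choose $f\in\Lambda$ with probability proportional to $\mu(f)$. With probability $1-O(e^{-\gamma n})$ there is $\tau\in\mathcal T$ for which $f$ has at most $e^{-cn}N$ defects, all in $M$, and every component of the defects has size at most $k$. Here $c=c(\mathcal G,\beta)>0$.
\end{thm}

The quantity $\kappa_\tau(Y)$ vanishes unless $Y$ is connected, and it is invariant under permutations of $[n]$. So each exponent is a sum over boundedly many orbits of small connected sets. We evaluate it for $r$-Sperner families, that is, families with no chain of $r+1$ sets. Let $\Sigma(n,r)$ be the sum of the $r$ largest binomial coefficients $\binom nj$.

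\begin{cor}\label{cor:sperner}
For fixed $r\ge2$, the number of $r$-Sperner families in $\cube$ is
\[
(\epsilon+o(1))\,2^{\Sigma(n,r)}\exp\Big(\Delta\big(\lfloor\tfrac{n+r-1}2\rfloor\big)+\Delta\big(\lceil\tfrac{n+r-1}2\rceil\big)\Big),
\]
where $\epsilon=1$ if $n+r$ is odd, $\epsilon=2$ if $n+r$ is even, and
\[
\Delta(t)=\binom n{t+1}\Big(2^{-t-1}+(t+1)(n-t+3)\,2^{-2t-3}\Big).
\]
\end{cor}

The correction here has order $2^{-n/2}N$, so Theorem~\ref{thm:log} is best possible up to the value of $c$.

\section{Strategy and reduction to two estimates}

We need two estimates. The first says that almost every valid colouring is very close to some $\tau\in\mathcal T$. The second says that, close to $\tau$, large components of defects are very unlikely. Given these, a cluster expansion finishes the proof, as in \cite{JP,JK,JMP}.

Both estimates follow from one inequality, proved in Section~\ref{sec:enc}. We expose the colouring layer by layer. At a sparse sample of vertices we record a best way of continuing the coloured chains below that vertex. These records are cheap where nearby ones agree, and their disagreements force a loss of weight which exceeds the cost.

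Several ideas here have precedents. Layer-by-layer exposure is in the spirit of Kahn's entropy proof for antichains \cite{Kah02}. The principle that rare disagreements make the information cost small appears in \cite{Kah01,EG}. Entropy bounds inside a cheaply described region are used in \cite{KPa,PS}, and describing a connected set by a small subset goes back to Sapozhenko.

From now on $n$ is large, and $c,C>0$ are constants depending only on $\mathcal G$ and $\beta$, which may change from line to line. Distances and neighbours are those of the Hamming cube. We write $\bx=(x_0,\dots,x_n)$ for a maximal chain, chosen uniformly when it is random.

\subsection{Extremal templates}\label{sec:ext}

A word is \emph{valid} if none of its subsequences lies in $\mathcal G$. A \emph{pattern} is a finite sequence $\theta=A_1\cdots A_s$ of subsets of $[m]$, in which empty terms are ignored. Let $\langle\theta\rangle$ be the set of words formed by taking at most one colour from each term, in order. Call $\theta$ valid if all these words are valid, and put $w(\theta)=\sum_iw(A_i)$. Since $\mathcal G$ is sparse, there are finitely many valid words and valid patterns, and $\oc=\max_{\theta\text{ valid}}w(\theta)$.

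A layered template $\sigma$ is valid exactly when the pattern $\sigma_0\cdots\sigma_n$ is valid. We write $\sigma_{\ge j}=\sigma_j\cdots\sigma_n$, and similarly $\sigma_{>j}$ and $\sigma_{<j}$. We will use the standard bound
\begin{equation}\label{eq:binom}
\binom nj\le(1-cK^2/n)N\qquad\text{if }|j-h|>K\text{ and }1\le K\le\sqrt n.
\end{equation}

\begin{prop}\label{prop:ext}
We have $\mathcal T\ne\emptyset$ and $\oc N-CN/n\le W\le\oc N$. There are constants $K_0,C_0$ such that:
\begin{enumerate}
\item every $\tau\in\mathcal T$ has $w(\tau_{\ge0})=\oc$ and $\tau_j=\emptyset$ for $|j-h|>K_0$, so $|\mathcal T|=O(1)$;
\item every valid layered $\sigma\notin\mathcal T$ has $\omega(\sigma)\le W-n^{-C_0}N$.
\end{enumerate}
\end{prop}

\begin{proof}
The first sentence is contained in \cite[Proposition 2.5]{ST}, whose argument we recall. For valid $T$ we have $\omega(T)=\EE\sum_j\binom njw(T(x_j))$, and every value of this sum is the weight of a valid layered template. So $\mathcal T\ne\emptyset$ and $W\le\oc N$. Placing a pattern of weight $\oc$ on consecutive central layers gives the lower bound.

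By \eqref{eq:binom}, if $K_0$ is large then a valid layered $\sigma$ failing either condition in (1) has $\omega(\sigma)\le W-N/n$. The others have finitely many possible shapes $(\sigma_{h-K_0},\dots,\sigma_{h+K_0})$. For each shape and each parity of $n$, the ratio $\omega(\sigma)/N$ is a rational function of $n$. Two such functions either coincide or eventually differ by at least a fixed power of $1/n$.
\end{proof}

We set $K_1=K_0+2$ and $h_\pm=h\pm K_1$, so that $M=L_{h_-}\cup\dots\cup L_{h_+}$.

\subsection{Proof of Theorems \ref{thm:log} and \ref{thm:main} assuming two lemmas}

For $\tau\in\mathcal T$, let $\nu_\tau(Y)$ be $e^{-W}$ times the weight of the valid colourings whose set of defects is exactly $Y$.

\begin{prop}\label{prop:factor}
If $Y$ has components $Y_1,\dots,Y_s$, then $\nu_\tau(Y)=\prod_i\nu_\tau(Y_i)$.
\end{prop}

\begin{proof}
Fix the colours on $Y$. Independently give each other vertex $x$ the colour $i\in\tau(x)\cup\{0\}$ with probability $\beta_ie^{-w(\tau(x))}$. The contribution to $\nu_\tau(Y)$ is $\prod_{z\in Y}\beta_{f(z)}e^{-w(\tau(z))}$ times the probability that the result is valid.

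A forbidden chain must contain a defect. Comparable vertices are linked, so all its defects lie in one $Y_i$. Its other vertices lie in the set of vertices of $M$ comparable with a member of $Y_i$. For different $i$ these sets are disjoint, and none contains a defect from another component. Hence the probability factorises.
\end{proof}

\begin{defn}
The \emph{footprint} $\hat z$ of a vertex $z$ is $\{z\}$ if $z\in M$. If $|z|<h_-$ it is the set of supersets of $z$ in $L_{h_-}$, and if $|z|>h_+$ it is the set of subsets of $z$ in $L_{h_+}$. Put $\hat Y=\bigcup_{z\in Y}\hat z$.

Scan $\hat Y$ in a fixed order, and select a vertex if at most $n/8$ of its neighbours are neighbours of previously selected vertices. The selected vertices form the \emph{net} $Q$ of $Y$. A neighbour of $z\in Q$ is \emph{private} to $z$ if it is not a neighbour of an earlier member of $Q$.
\end{defn}

Each $\hat z$ is connected by steps of length two, and $|\hat z|\ge n/3$ if $z\notin M$. Every vertex of $M$ comparable with $z$ is within distance $2K_1$ of $\hat z$. Every vertex of $\hat Y$ is within distance two of $Q$. Each $z\in Q$ has at least $n/3$ private neighbours above it and at least $n/3$ below it. Finally, two vertices share at most two neighbours, so the first $\lfloor n/16\rfloor$ vertices scanned are all selected.

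Put $\eta=\exp(-n^{1/7})$. The following two lemmas are proved in Section~\ref{sec:enc}.

\begin{lem}\label{lem:global}
Apart from a set of weight at most $e^{W-\sqrt N}$, every valid colouring admits some $\tau\in\mathcal T$ with respect to which its set of defects $Y$ has $|\hat Y|\le\eta N$.
\end{lem}

\begin{lem}\label{lem:local}
For every $\tau\in\mathcal T$ and every $Q\subseteq M$ with $1\le|Q|\le\eta N$,
\[
\sum_{Y\text{ with net }Q}\nu_\tau(Y)\le(|Q|/N)^{c|Q|}.
\]
\end{lem}

We also use the following special case of the Koteck\'y--Preiss theorem.

\begin{thm}[\cite{KP}]\label{thm:KP}
Let $\mathcal K$ be a finite set with a reflexive symmetric relation of incompatibility, and let $\nu,d:\mathcal K\to[0,\infty)$. For $\mathcal L\subseteq\mathcal K$, let $\Xi(\mathcal L)$ be the sum of $\prod_{Y\in\mathcal C}\nu(Y)$ over the subsets $\mathcal C\subseteq\mathcal L$ whose distinct members are compatible. Define $\Psi$ by $\log\Xi(\mathcal L)=\sum_{\mathcal C\subseteq\mathcal L}\Psi(\mathcal C)$ for all $\mathcal L$. Suppose that for each $Y$, the sum of $\nu(Y')e^{1+d(Y')}$ over all $Y'$ incompatible with $Y$ is at most $1$. Then for each $Y$,
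\[
\sum_{\mathcal C}|\Psi(\mathcal C)|\exp\Big(\sum_{Y'\in\mathcal C}d(Y')\Big)\le1,
\]
where the sum is over those $\mathcal C$ having a member incompatible with $Y$.
\end{thm}

\begin{proof}[Proof of Theorems \ref{thm:log} and \ref{thm:main}]
A \emph{polymer} is a nonempty connected set of vertices. It is \emph{small} if it lies in $M$ and has size at most $k$. Two polymers are incompatible if their union is connected. Let $\mathcal S_\tau$ be the set of valid colourings all of whose defect components with respect to $\tau$ are small. By Proposition~\ref{prop:factor}, $\mu(\mathcal S_\tau)=e^W\Xi_\tau$, where $\Xi_\tau\ge1$ is the partition function of the small polymers with weights $\nu_\tau$.

The net of a polymer is connected by steps of length at most $4K_1+4$, so there are at most $2^nn^{Cs}$ possible nets of size $s$. If the polymer is not small then $s>k$. By Lemma~\ref{lem:local}, the polymers $Y$ that are not small and have $|\hat Y|\le\eta N$ have total weight at most
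\[
\sum_{k<s\le\eta N}2^nn^{Cs}(s/N)^{cs}\le\sum_{k<s\le\eta N}2^n(s/N)^{cs/2}\le4^n(k/N)^{ck/2}\le e^{-\gamma n},
\]
provided $k$ is large. Lemma~\ref{lem:global} and Proposition~\ref{prop:factor} now give
\begin{equation}\label{eq:upper}
\mu(\Lambda)\le\big(1+O(e^{-\gamma n})\big)\,e^W\sum_\tau\Xi_\tau.
\end{equation}

A small polymer is its own net. So Lemma~\ref{lem:local} also gives
\begin{equation}\label{eq:small}
\nu_\tau(Y)\le e^{-c_1n|Y|}\qquad\text{for small }Y,
\end{equation}
with $0<c_1\le1/2$ independent of $k$. The small polymers thus have total weight $S\le n^{O_k(1)}e^{-c_1n}N$. Put $s=\lceil e^{-c_1n/2}N\rceil$. The members of $\mathcal S_\tau$ with at least $s$ defect components have weight at most $e^W\sum_{t\ge s}S^t/t!\le e^{W-s}$.

Suppose $\tau\ne\tau'$. A member of $\mathcal S_\tau\cap\mathcal S_{\tau'}$ with fewer than $s$ components for both templates obeys $\tau\cap\tau'$ except at $2ks$ or fewer vertices of $M$. Such colourings have total weight at most $e^{\omega(\tau\cap\tau')+o(N)}\le e^{W-cN}$. Hence the overlaps between the sets $\mathcal S_\tau$ are negligible, and equality holds in \eqref{eq:upper}. This also proves the structural statement.

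It remains to expand $\log\Xi_\tau$. Each small polymer is incompatible with $n^{O_k(1)}$ others. By \eqref{eq:small}, Theorem~\ref{thm:KP} therefore applies with $d(Y)=c_1n|Y|/2$. Summing its conclusion over the one-vertex polymers gives
\[
\sum_{\mathcal C\neq\emptyset}|\Psi(\mathcal C)|\,e^{c_1n|\bigcup\mathcal C|/2}\le|M|=O(N).
\]
Thus $\log\Xi_\tau=O(e^{-c_1n/2}N)$, which proves Theorem~\ref{thm:log}. For large $k$, the terms with $|\bigcup\mathcal C|>k$ contribute $O(e^{-\gamma n})$ to $\log\Xi_\tau$.

Finally, let $Y\subseteq M$ with $|Y|\le k$. Then $e^{-W}Z_\tau(Y)$ is the partition function of the polymers contained in $Y$. By M\"obius inversion, $\kappa_\tau(Y)=\sum_{\bigcup\mathcal C=Y}\Psi(\mathcal C)$ whenever $Y\ne\emptyset$. This proves Theorem~\ref{thm:main}.
\end{proof}

\subsection{Proof of Corollary \ref{cor:sperner}}

Here $\mathcal T$ consists of the $\epsilon$ choices of $r$ largest layers $L_s,\dots,L_t$, and $\{t,n-s\}=\{\lfloor\frac{n+r-1}2\rfloor,\lceil\frac{n+r-1}2\rceil\}$. Fix one choice, and let $\mathcal R$ be a uniformly random subfamily of these layers. Only sets $Y$ outside these layers matter, and for them $\nu(Y)$ is the probability that $\mathcal R\cup Y$ is $r$-Sperner. By Proposition~\ref{prop:factor}, $\kappa(Y)=0$ unless $Y$ is a polymer. There are $n^{O(1)}2^n$ small polymers, so errors of $O(e^{-cn}2^{-n})$ per polymer can be ignored. Write $\approx$ for equality up to a factor $1+O(e^{-cn})$.

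For $S\subseteq L_j$ with $s\le j\le t+1$, let $p_j(S)$ be the probability that no member of $S$ lies above a chain of $\mathcal R$ meeting each of $L_s,\dots,L_{j-1}$. Thus $p_s(S)=0$ for $S\ne\emptyset$. Let $\partial S$ be the lower shadow of $S$. Conditioning on the layers below $L_{j-1}$ gives
\begin{equation}\label{eq:rec}
p_j(S)=2^{-|\partial S|}\sum_{S'\subseteq\partial S}p_{j-1}(S')\qquad(j>s).
\end{equation}
By the Kruskal--Katona theorem, $|\partial S|=\Omega(n|S|)$ whenever $|S|\le n^{O(1)}$. Induction on $j$ then shows that $p_j(S)\approx2^{-|\partial S|}$ for such $S$ and $j>s$.

If $Y$ has a vertex above $L_{t+1}$, this gives $\nu(Y)\le e^{-cn^2}$, and hence $\kappa(Y)=O(e^{-cn^2})$. The same holds below $L_{s-1}$. So assume $Y\subseteq L_{s-1}\cup L_{t+1}$.

Two events determined by fair coins, with only $O(1)$ coins in common, satisfy $\PP(E\cap E')=O(\PP(E)\PP(E'))$. Applying this to the conditions imposed by the upper and lower parts of $Y$ gives $\nu(Y)=O(2^{-n|Y|/2})$. Expanding the logarithms, we find that $\kappa(Y)=O(2^{-3n/2})$ for $|Y|\ge3$, and that
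\[
\kappa(\{z,z'\})=\nu(\{z,z'\})-\nu(\{z\})\nu(\{z'\})+O(2^{-3n/2}).
\]

Let $z\in L_{t+1}$. Any $i$ members of $\partial\{z\}$ have a shadow of size $it-\binom i2$. Since $t>s$, equation \eqref{eq:rec} gives
\[
\kappa(\{z\})=\log\big(1+p_{t+1}(\{z\})\big)=2^{-t-1}+(t+1)2^{-2t-1}+O(2^{-n}).
\]
The error term sums to $o(1)$ over the layer. Two vertices $z,z'\in L_{t+1}$ at distance two have a shadow of size $2t+1$, so $\kappa(\{z,z'\})\approx2^{-2t-2}$. There are $\frac12\binom n{t+1}(t+1)(n-t-1)$ such pairs. Other pairs in $L_{t+1}$ have disjoint shadows and are negligible. In total $L_{t+1}$ contributes $\Delta(t)+o(1)$, and by symmetry $L_{s-1}$ contributes $\Delta(n-s)+o(1)$.

Finally let $z\in L_{t+1}$ and $z'\in L_{s-1}$. Let $E$ be the event that $\mathcal R\cup\{z\}$ is $r$-Sperner, and let $E_0\subseteq E$ be the event that $\mathcal R$ contains no neighbour of $z$. Then $\PP(E_0)\approx\PP(E)$. Define $E'$ and $E_0'$ likewise for $z'$. As $s\ne t$, the events $E_0,E_0'$ are independent, and together they imply that $\mathcal R\cup\{z,z'\}$ is $r$-Sperner. The observation about coins shows that $(E\cap E')\setminus(E_0\cap E_0')$ has probability $O(e^{-cn}2^{-n})$. So $\nu(\{z,z'\})\approx\nu(\{z\})\nu(\{z'\})$, and these pairs are negligible too. \qed

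\section{The encoding inequality}\label{sec:enc}

In this section we prove Lemmas \ref{lem:global} and \ref{lem:local}.

\subsection{States and labels}

Let $f$ be a colouring, and let $P$ and $B$ be templates containing $f$, with $P$ valid. For Lemma~\ref{lem:global} we will simply take $P(x)=\{f(x)\}\setminus\{0\}$ and $B(x)=[m]$.

\begin{defn}
The \emph{state} $D(x)$ is the set of words $i_1\cdots i_s$, with $s\ge0$, for which there is a chain $y_1\subsetneq\dots\subsetneq y_s\subsetneq x$ with $i_t\in P(y_t)$ for all $t$. It is \emph{trivial} if it contains only the empty word.

A pattern $\theta$ \emph{follows} $x$ if every concatenation of a word of $D(x)$ with a word of $\langle\theta\rangle$ is valid. Let $\phi(x)$ be the largest weight of a pattern following $x$, and let $\Opt(x)$ be the set of patterns attaining it. Choose $\theta^*(x)\in\Opt(x)$ by a fixed rule depending only on $D(x)$. Finally, put
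\[
F(x,\theta)=\{i\in[m]:\{i\}\theta\text{ follows }x\}.
\]
\end{defn}

States increase along chains, so $\phi$ is non-increasing. We have $\phi(x)=\oc$ if and only if $D(x)$ is trivial, because a colour in $D(x)$ can be placed in front of any pattern following $x$. Also $\phi(x)>0$ whenever $f(x)\ne0$.

If $x\subsetneq y$ and $\theta$ follows $y$, then $f(x)\in F(x,\theta)\cup\{0\}$ and $F(x,\theta)\theta$ follows $x$. In particular,
\begin{equation}\label{eq:drop}
w(F(x,\theta))\le\phi(x)-\phi(y)\qquad\text{for }\theta\in\Opt(y),
\end{equation}
with equality exactly when $F(x,\theta)\theta\in\Opt(x)$. The same statements hold for $x=[n]$, with $\theta$ empty and $\phi(y)$ replaced by $0$.

Fix an integer $1\le K\le n^{1/5}$, and put $j_0=h-K$, $j_1=h+K$ and $I=\{j_0,\dots,j_1\}$.

\begin{defn}
For a maximal chain $\bx$, put $\phi_j=\phi(x_j)$ and $\phi_{n+1}=0$. Let $\theta_{n+1}$ be empty, and define downwards
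\[
F_j=F(x_j,\theta_{j+1}),\qquad
\theta_j=\begin{cases}F_j\theta_{j+1}&\text{if }j\in I\text{ and }F_j\theta_{j+1}\in\Opt(x_j),\\ \theta^*(x_j)&\text{otherwise.}\end{cases}
\]
We call $\theta_j\in\Opt(x_j)$ the \emph{label} of $x_j$ on $\bx$. For $x\in L_j$, let $A(x)$ be a most likely value of $F_j$ given $x_j=x$.

The chain is \emph{clean} if
\[
F_j\theta_{j+1}\in\Opt(x_j)\quad\text{and}\quad F_j=A(x_j)\subseteq B(x_j)\qquad\text{for all }j_0-1\le j\le j_1.
\]
It is \emph{stray} if $\phi_{j_0}<\oc$ or $\phi_{j_1+1}>0$, that is, if $\phi_j>\phi_{j+1}$ for some $j\notin I$. For a random chain, put
\[
u=\PP(\bx\text{ is not clean}),\qquad a=\PP(\bx\text{ is stray}),\qquad X=\sum_{j=0}^n\binom nj(\phi_j-\phi_{j+1}).
\]
\end{defn}

Both $F_j$ and $\theta_j$ depend on $\bx$ only through $x_j,\dots,x_n$. On a clean chain,
\begin{equation}\label{eq:clean}
\theta_j=A(x_j)\cdots A(x_{j_1})\,\theta_{j_1+1}\qquad(j\in I),
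\end{equation}
and $\theta_{j_1+1}$ is empty unless the chain is stray. By Proposition~\ref{prop:ext}, every chain satisfies
\begin{equation}\label{eq:X}
X\le\oc N\le W+CN/n.
\end{equation}

The next lemma shows that any local variation in $A$ forces unclean chains.

\begin{lem}\label{lem:swap}
Let $j\in I$, and let $(x,x')$ be a uniformly random pair in $L_j$ at distance $2d$. Then $\PP(A(x)\ne A(x'))\le2du$.
\end{lem}

\begin{proof}
Suppose first that $d=1$. Take a random chain $\bx$, and let $\bx'$ be the unique other maximal chain agreeing with it outside $L_j$. Then $(x_j,x_j')$ has the required distribution, and with probability at least $1-2u$ both chains are clean. They share $x_{j-1}$ and $\theta_{j+1}$, so in that case
\[
A(x_{j-1})A(x_j)\theta_{j+1}\quad\text{and}\quad A(x_{j-1})A(x'_j)\theta_{j+1}
\]
both lie in $\Opt(x_{j-1})$. A word uses at most one colour from each term, so $A(x_{j-1})\big(A(x_j)\cup A(x_j')\big)\theta_{j+1}$ also follows $x_{j-1}$. Optimality forces $A(x_j)=A(x_j')$.

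For general $d$, join $x$ to $x'$ by a uniformly random path in $L_j$ with $d$ steps of length two. By symmetry each step is uniformly distributed, and a union bound applies.
\end{proof}

\subsection{Statement and proof of the inequality}

Let $\mathcal F$ be a set of valid colourings, each equipped with templates $P$ and $B$ as above. We assume that, throughout $\mathcal F$, the set $P(x)$ is a fixed function of $(x,f(x))$ and the set $B(x)$ is a fixed function of $(x,D(x))$. Let $R\subseteq\cube$ be such that each $y\notin R$ has the same label for all $f\in\mathcal F$ and all maximal chains through $y$.

\begin{lem}\label{lem:enc}
For $\lambda\ge1$ and $f\in\mathcal F$, put
\[
\mathcal E(f)=\EE X-cNu+C\lambda\frac{N\log n}{n}\,(K^3u+Ka),
\]
with suitable constants $c,C$. Then
\[
\sum_{f\in\mathcal F}\mu(f)e^{-\mathcal E(f)}\le\exp\big(4e^{-\lambda}|R|+C\lambda K\big).
\]
\end{lem}

\begin{proof}
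\emph{The sample.} For each $0\le j<n$ there is a set $S\subseteq L_{j+1}$ containing an upper neighbour $y(x)$ of every $x\in L_j$, with
\[
|S|\le\binom n{j+1}\frac{1+\log(j+1)}{n-j}=\binom{n+1}{j+1}\frac{1+\log(j+1)}{n+1}\le\frac{CN\log n}n.
\]
Indeed, take each vertex with probability $\min\{1,\log(j+1)/(n-j)\}$, and add one vertex for each uncovered $x$. Every vertex of $L_{j+1}$ is within distance two of $S$. So $S$ has a rooted spanning tree whose edges have length at most six.

Apply a uniformly random permutation of $[n]$ to $S$, the map $y(\cdot)$ and the tree. Then choose, independently for each $y\in S$, a uniformly random maximal chain through $y$. Do all this twice, independently, in every layer. These choices are independent of $f$.

Given $f$, let $\theta(y)$ be the label of a sampled vertex $y$ on its chain, and use primes for the second sample. Define
\[
T^*(x)=F\big(x,\theta(y(x))\big)\cap F\big(x,\theta'(y'(x))\big)\cap B(x),
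\]
taking both labels to be empty when $x=[n]$. This template contains $f$.

\emph{The weight of $T^*$.} For each $x$, the vertex $y(x)$ is a uniformly random upper neighbour of $x$. Let $\bx$ be a random chain, let $\bx'$ be a conditionally independent random chain through $x_j$, and let $F_j'$ be the value of $F_j$ on $\bx'$. Put
\[
\ell_j=\phi_j-\phi_{j+1}-w\big(F_j\cap F_j'\cap B(x_j)\big),
\]
which is non-negative by \eqref{eq:drop}. Then $\EE\,\omega(T^*)=\EE X-\sum_j\binom nj\EE\ell_j$.

If $\ell_j=0$, then $F_j\theta_{j+1}\in\Opt(x_j)$ and $F_j\subseteq F_j'\cap B(x_j)$. Moreover,
\[
\PP(F_j\ne A(x_j))\le\PP(F_j\ne F_j')\le2\,\PP(F_j\not\subseteq F_j')\le2\,\PP(\ell_j>0).
\]
Hence $u\le3\sum_{j=j_0-1}^{j_1}\PP(\ell_j>0)$. The possible values of $\ell_j$ lie in a fixed finite set, and $\binom nj\ge N/2$ in this range. Therefore
\begin{equation}\label{eq:weight}
\EE\,\omega(T^*)\le\EE X-cNu.
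\end{equation}

\emph{Guessing the labels.} We attach a guess to each sampled vertex $y\in L_j$, and let $G$ be the total number of guesses that differ from the true label.

If $j<j_0$ or $j>j_1+1$, then the label is $\theta^*(y)$. We guess $\theta^*(x)$, where $x$ is the vertex just below $y$ on the chain of $y$. The probability of error is $\PP(\theta^*(x_{j-1})\ne\theta^*(x_j))$ for a random chain. This event requires the chain to be stray, and the state changes only $O(1)$ times along any chain. So these probabilities sum over $j$ to at most $Ca$.

If $j_0\le j\le j_1+1$, we guess the label of the parent of $y$ in the tree, and we guess arbitrarily at the root. Consider the chains of $y$ and its parent. Each is uniformly distributed, and their joint law is invariant under permutations of $[n]$. In each layer from $L_j$ to $L_{j_1}$ their vertices are at distance at most $4K+6$, and given that distance they form a uniformly random pair. By \eqref{eq:clean} and Lemma~\ref{lem:swap}, the two labels differ with probability at most $2u+2a+(2K+1)(4K+6)u$.

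Summing over all sampled vertices, we obtain
\begin{equation}\label{eq:guess}
\EE G\le C\frac{N\log n}n(K^3u+Ka)+CK.
\end{equation}

\emph{The encoding.} Fix all the random choices above, and consider the following random procedure. At stage $j=0,\dots,n$, the colours below $L_j$ are known, and hence so are $D(x)$ and $B(x)$ for $x\in L_j$. The procedure first announces a label for each vertex $y$ of each sample in $L_{j+1}$, treating parents before children.
\begin{itemize}
\item If $y\notin R$, it announces the predetermined label.
\item If $y\in R$, it announces the guess with probability $1-e^{-\lambda}$, and otherwise a uniformly random valid pattern.
\end{itemize}
It then computes $T^*$ on $L_j$ from the announced labels. Independently, it gives each $x\in L_j$ the colour $i\in T^*(x)\cup\{0\}$ with probability $\beta_ie^{-w(T^*(x))}$. It halts if its history is consistent with no member of $\mathcal F$.

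We have $1-e^{-\lambda}\ge\exp(-2e^{-\lambda})$. So the procedure produces a given $f\in\mathcal F$, together with its true labels, with probability at least
\[
\mu(f)\exp\big(-\omega(T^*)-C\lambda G-4e^{-\lambda}|R|\big).
\]
These probabilities sum to at most one. Now average over the random choices, apply Jensen's inequality to each term, and use \eqref{eq:weight} and \eqref{eq:guess}.
\end{proof}

\subsection{Proof of Lemma \ref{lem:global}}

We first record how defects show up in the states. Given $\tau\in\mathcal T$, call $x\in L_j$ \emph{good} if $\tau_{\ge j}\in\Opt(x)$, and \emph{bad} otherwise.

\begin{lem}\label{lem:good}
\leavevmode
\begin{enumerate}
\item If $|x|\le h_-+1$, then $x$ is good exactly when $D(x)$ is trivial. If $|x|\ge h_+-1$, then $x$ is good exactly when $\phi(x)=0$.
\item Let $z$ be in the footprint of a defect lying outside $M$. Then $z$ is bad, and either all its upper neighbours or all its lower neighbours are bad.
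\item Let $z\in L_j$ be a defect of colour $b$ with a good upper neighbour. Then $z$ is bad, and $\{b\}\tau_{>j}$ follows $z$. Every good lower neighbour $x$ of $z$ satisfies $\tau_{j-1}\not\subseteq F(x,\{b\}\tau_{>j})$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) holds because $\tau_{\ge|x|}$ has weight $\oc$ in the first case and is empty in the second.

For (2), a defect below $M$ makes the states of $z$ and its upper neighbours nontrivial. A defect above $M$ makes $\phi$ positive at $z$ and its lower neighbours.

For (3), the pattern $\tau_{>j}$ follows the good upper neighbour, so $\{b\}\tau_{>j}$ follows $z$. If $z$ were good, then $(\tau_j\cup\{b\})\tau_{>j}$ would follow $z$, contradicting the optimality of $\tau_{\ge j}$. Similarly, if $x$ were good and $\tau_{j-1}\subseteq F(x,\{b\}\tau_{>j})$, then $\tau_{j-1}(\tau_j\cup\{b\})\tau_{>j}$ would follow $x$, contradicting the optimality of $\tau_{\ge j-1}$.
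\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:global}]
Apply Lemma~\ref{lem:enc} with $\mathcal F=\Lambda$, $P(x)=\{f(x)\}\setminus\{0\}$, $B(x)=[m]$, $R=\cube$, $K=\lfloor n^{1/5}\rfloor$ and $\lambda=n^{1/6}$. Its right-hand side is at most $\exp(\eta^3N)$. Hence the colourings with $\mathcal E(f)\le W-\eta^2N/n$ have total weight at most $e^{W-\sqrt N}$. Let $f$ be any other valid colouring.

On a stray chain, \eqref{eq:binom} gives $X\le\oc N-cK^2N/n$, which is at most $W-cK^2N/(2n)$. On a clean chain that is not stray, \eqref{eq:clean} shows that $X$ is the weight of the valid layered template with values $A(x_j)$ for $j\in I$ and empty values elsewhere. So $X\le W$ on such a chain. Together with \eqref{eq:X}, this gives
\[
\EE X\le W+CNu/n-cK^2Na/n.
\]
Since $\lambda K^3\log n=o(n)$ and $\lambda\log n=o(K)$, it follows that $\mathcal E(f)\le W-(u+a)N/n$. Therefore $u+a<\eta^2$.

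By Lemma~\ref{lem:swap}, two independent random vertices of $L_j$, for $j\in I$, have different values of $A$ with probability at most $nu$. So there is $\sigma_j\subseteq[m]$ with $\PP(A(x_j)\ne\sigma_j)\le nu$. Put $\sigma_j=\emptyset$ for $j\notin I$. Call a chain \emph{regular} if it is clean, is not stray, and has $A(x_j)=\sigma_j$ for all $j\in I$. A random chain is regular with probability at least $1-n^2\eta^2$. Thus $\sigma$ is valid, and $X=\omega(\sigma)$ on regular chains.

If $\sigma\notin\mathcal T$, then Proposition~\ref{prop:ext}(2) gives $\mathcal E(f)\le W-n^{-C_0}N+Cn^2\eta^2N$, contrary to the choice of $f$. So $\sigma\in\mathcal T$. By \eqref{eq:clean} and Lemma~\ref{lem:good}(1), all vertices of a regular chain are good with respect to $\sigma$.

Let $Y$ be the set of defects with respect to $\sigma$. By Lemma~\ref{lem:good}(2) and (3), every maximal chain meeting $\hat Y$ contains a bad vertex. So $\hat Y$ has density at most $n^2\eta^2$ in each layer of $M$, and $|\hat Y|\le\eta N$.
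\end{proof}

\subsection{Proof of Lemma \ref{lem:local}}

We use the logarithmic Sobolev inequality of Lee and Yau \cite{LY}, applied to indicator functions. It states that if $n/3\le j\le2n/3$ and $S\subseteq L_j$ has density $\delta$, then a uniformly random pair $(x,x')$ in $L_j$ at distance two satisfies
\begin{equation}\label{eq:LY}
\PP(x\in S,\ x'\notin S)\ge\frac cn\,\delta\log\frac1\delta.
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:local}]
Take $K=K_1$, so that $j_0=h_-$ and $j_1=h_+$. Put $\rho=\log(N/|Q|)$, and note that $n^{1/7}\le\rho\le n$. We consider the valid colourings whose set of defects has net $Q$, and must bound their weight by $e^{W-c|Q|\rho}$.

\emph{The template $P$.} Let $U_t$ be the set of vertices whose whole footprint lies within distance $t$ of $Q$. For fixed $t$ we have $|U_t|\le n^{O(1)}|Q|$. This is clear inside $M$, and by the local LYM inequality each layer outside $M$ contains at most $|U_t\cap M|$ members of $U_t$.

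The set $V=U_{2K+2}$ contains every defect, and every vertex of $M$ comparable with a defect. Put $P(x)=\{f(x)\}\setminus\{0\}$ for $x\in V$, and $P(x)=\tau(x)$ otherwise. Then $P$ contains $f$. It is also valid: a chain coloured from $P$ either obeys $\tau$, or passes through a defect, in which case it lies in $V$ and is coloured as in $f$.

A vertex $x\in M\setminus U_{4K+2}$ has no member of $V$ below it. So $D(x)=\langle\tau_{<|x|}\rangle$, and $x$ is good because $w(\tau_{\ge0})=\oc$. By Lemma~\ref{lem:good}(1), a maximal chain with a bad vertex has a bad vertex in $M$. Hence the probability $\alpha$ that $\bx$ contains a bad vertex satisfies
\begin{equation}\label{eq:alpha}
\alpha\le n^C|Q|/N\le e^{-\rho/2}.
\end{equation}

If $x_j,\dots,x_n$ are all good and $j\ge j_0-1$, then downward induction gives
\begin{equation}\label{eq:allgood}
F_j=\tau_j,\qquad\text{and }\theta_j=\tau_{\ge j}\text{ if }j\ge j_0.
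\end{equation}
Indeed $F(x_j,\tau_{>j})\supseteq\tau_j$, with equality by optimality.

It follows that we may take $R=U_{6K+2}$ in Lemma~\ref{lem:enc}. If $y\in M\setminus R$, then $y$ and all vertices above it are good, so \eqref{eq:allgood} determines its label. If $y\notin M\cup R$, then its footprint contains a good vertex. So $D(y)$ is trivial or $\phi(y)=0$, according as $y$ is below or above $M$, and again the label is determined.

\emph{The template $B$.} For each $z\in Q$, record $f(z)$ if $z$ is a defect with a good upper neighbour, and record $0$ otherwise. This splits our colourings into at most $(m+1)^{|Q|}$ classes. Let $\mathcal F$ be one class. If $z$ has record $b\ne0$, put $B(x)=F(x,\{b\}\tau_{>|z|})$ for each private lower neighbour $x$ of $z$. Put $B(x)=[m]$ for all other $x$. By Lemma~\ref{lem:good}(3), $B$ contains $f$.

If $z$ has record $0$, then all its upper neighbours or all its lower neighbours are bad, by the definition of the record and Lemma~\ref{lem:good}(2). If $z$ has a nonzero record, consider a chain of good vertices through a private lower neighbour of $z$. By \eqref{eq:allgood} and Lemma~\ref{lem:good}(3), it is not clean.

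So there are at least $n|Q|/3$ vertices through which every maximal chain either is unclean or has a bad vertex. They lie in $2K+3$ layers, whence
\begin{equation}\label{eq:fat}
u+\alpha\ge cn|Q|/N.
\end{equation}

\emph{Expansion.} We claim that
\begin{equation}\label{eq:exp}
u\ge c\alpha\rho/n.
\end{equation}
This is clear if $u\ge\alpha/2$, so suppose $u<\alpha/2$. For $j\in I$, let $\delta_j$ be the density in $L_j$ of the set $\{x:A(x)\ne\tau_j\}$. A clean chain of good vertices avoids these sets by \eqref{eq:allgood}. Hence $\delta_j\le u+\alpha\le2\alpha$.

Conversely, consider a clean chain avoiding these sets. By \eqref{eq:clean}, the pattern $\tau_{\ge j_0}\theta_{j_1+1}$ is valid. Since $w(\tau_{\ge j_0})=\oc$, the pattern $\theta_{j_1+1}$ is empty. Thus $\theta_j=\tau_{\ge j}$ for all $j\in I$, and all vertices of the chain are good. It follows that $\sum_{j\in I}\delta_j\ge\alpha-u\ge\alpha/2$.

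Some $j$ therefore has $c\alpha\le\delta_j\le2\alpha$. Lemma~\ref{lem:swap}, \eqref{eq:LY} and \eqref{eq:alpha} give
\[
2u\ge\frac cn\,\delta_j\log\frac1{\delta_j}\ge\frac{c'\alpha\rho}n
\]
for a constant $c'>0$, proving \eqref{eq:exp}. As $\rho\le n$, combining \eqref{eq:fat} and \eqref{eq:exp} yields $Nu\ge c|Q|\rho$.

\emph{Conclusion.} A chain of good vertices has $X=W$ and is not stray. So $a\le\alpha$, and $\EE X\le W+CN\alpha/n$ by \eqref{eq:X}. Take $\lambda=\log^2n$. By \eqref{eq:exp} and $\rho\ge n^{1/7}$, we have $(u+\alpha)\log^3n/n=o(u)$. Therefore every $f\in\mathcal F$ has
\[
\mathcal E(f)\le W-cNu+CN(u+\alpha)\frac{\log^3n}n\le W-c'|Q|\rho.
\]
Since $|R|\le n^C|Q|$, the right-hand side in Lemma~\ref{lem:enc} is at most $\exp(C|Q|\log^2n)$. Summing over the classes, the total weight is at most
\[
(m+1)^{|Q|}\exp\big(W-c'|Q|\rho+C|Q|\log^2n\big)\le\exp\big(W-c'|Q|\rho/2\big),
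\]
as required.
\end{proof}

\end{document}
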